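\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\quadand}{\quad\text{and}\quad}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Derivations and unirationality]
      {Derivations and unirationality for hypersurfaces of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M20, 14J70, 14G05, 14G17}

\begin{abstract}
Extending an example of Koll\'ar, Oguiso and Schr\"oer found regular hypersurfaces in characteristic
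$p\geq 3$ that are geometrically rational but not unirational. We give a short proof of their theorem
by differentiating the defining equation. Its last assertion, on the finiteness of rational points over
subfields of Laurent series fields, is false as stated. We give a counterexample, and prove finiteness
for finitely generated fields instead.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a field of characteristic $p\geq 3$. Given scalars $t_1,\ldots,t_n\in F$ with $n\geq 1$,
write $X\subset\PP^{n+1}$ for the hypersurface
\begin{equation}
\label{equation}
y^p-yz^{p-1}+\sum_{i=1}^n t_ix_i^p=0.
\end{equation}
Koll\'ar \cite{Kollar} introduced it for $p=3$ over the rational function field $F=k(t_1,\ldots,t_n)$.
He showed that it has only three rational points, so there can be no dominant rational map
$\PP^n\dashrightarrow X$. In other words, $X$ is not \emph{unirational}.

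Oguiso and Schr\"oer (\cite{OS}, Theorem 2.7) treated all odd primes and all separable extensions $F$ of
$k(t_1,\ldots,t_n)$. Here the rational points may be dense, so counting them no longer suffices.
They deduce the regularity of $X$ from a criterion for Fermat hypersurfaces (\cite{Schroeer}, Theorem 3.3),
and exclude unirationality by induction on $n$. The induction starts from regularity and L\"uroth's Theorem.
Its step uses an inseparable base-change, controlled by Cartier's Equality, and a lemma of Koll\'ar
on parametrizations with too many variables.

The purpose of this note is to replace all of this by one computation. Set $z=1$ and differentiate
\eqref{equation} with respect to the \emph{coefficient} $t_i$. For any solution, this gives
$x_i^p=\partial y/\partial t_i$. So all the $x_i$ can be eliminated at once, and what remains is
$$
y^p=y-Dy,\qquad\text{where}\quad D=\sum t_i\,\partial/\partial t_i.
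$$
If $y$ is a rational function with a pole of order $m\geq 1$, then the left side has a pole of order $pm$,
and the right side one of order at most $2m$. Thus $y$ is a polynomial, and comparing degrees shows that it
is constant. This yields parts (ii) and (vi) of the following statement, and the same derivations yield (i).

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
Let $F$ be a separable extension of the rational function field $k(t_1,\ldots,t_n)$, and put
$E=F(t_1^{1/p},\ldots,t_n^{1/p})$. Then:
\begin{enumerate}
\item $X$ is regular.
\item Every rational map $\PP^m\dashrightarrow X$ over $F$ is constant, so $X$ is not unirational.
\item $X\otimes_FE$ is rational over $E$.
\item $X$ has a rational point.
\item $X(F)$ is Zariski dense when $F$ is separably closed.
\item $X(F)$ has exactly $p$ elements when $F=k(t_1,\ldots,t_n)$.
\end{enumerate}
\end{maintheorem}

Parts (i)--(v) are those of \cite{OS}, Theorem 2.7 in full generality, with a stronger conclusion in (ii).
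The sixth part differs. It is asserted in \cite{OS} that $X(F)$ is finite whenever
$F\subset k((t_1,\ldots,t_n))$. \emph{We do not prove that assertion, because it is false}:
for each $m\geq 0$ there is the point
$$
(t_1^m:0:\ldots:0:w+w^p+w^{p^2}+\ldots:1),\qquad w=t_1^{pm+1},
$$
whose coordinates are power series, separable and algebraic over $k(t_1)$.
The assertion becomes true if $F$ is finitely generated over $k$, and then no embedding into
Laurent series is needed:

\begin{maintheorem}
{\rm (see Thm.\ \ref{finiteness})}
The set $X(F)$ is finite for every finitely generated separable extension $F$ of $k(t_1,\ldots,t_n)$.
It is infinite for some separable algebraic extension contained in $k((t_1,\ldots,t_n))$.
\end{maintheorem}

Our references to \cite{OS} concern the arXiv version of February 2020; we have not compared later revisions.
The results there on Frobenius base-change and on characteristic two are not discussed here.

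Several ingredients have a history. The chart $z\neq 0$ of $X$ is a wound unipotent group. For $n=1$ it is
Rosenlicht's example \cite{Rosenlicht} of a connected linear group with finitely many points over $k(t)$.
Over global function fields, Oesterl\'e proved finiteness for all wound unipotent groups of dimension at most
$p-2$ (\cite{Oesterle}, VI.3.1). Differentiating an equation to bound its solutions is a classical device
over function fields, compare Voloch's work on curves that change genus \cite{Voloch}, and we claim no novelty
for it when $n=1$. The point here is that a single differential equation handles all $n$ and all ground fields
in question. The argument for (i) is an instance of Zariski's mixed Jacobian criterion \cite{Zariski},
and the substitution for (iii) is the one in \cite{Kollar} and \cite{OS}.

\medskip
There are three sections. Section \ref{Generalities} introduces the derivations and treats the equation
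$y^p=y-Dy$. Section \ref{Hypersurfaces} proves the first theorem. Section \ref{Laurent} is needed only to
correct the assertion on Laurent series.

\section{Generalities}
\label{Generalities}

Let $K$ be a field of characteristic $p>0$ and $t_1,\ldots,t_n\in K$. We call derivations
$\partial_1,\ldots,\partial_n:K\to K$ \emph{dual} to these scalars if $\partial_i t_i=1$ and
$\partial_it_j=0$ for $j\neq i$. Derivations are the linear forms on the space $\Omega^1_K$ of absolute
differentials. Hence dual derivations exist if and only if the $dt_i$ are linearly independent, that is,
the $t_i$ are \emph{$p$-independent}.

On $k(t_1,\ldots,t_n)$ the partial derivatives are dual derivations. Every derivation of a field extends
to any separable extension field (\cite{Matsumura}, Theorem 26.6), so dual derivations exist on each separable
extension of $k(t_1,\ldots,t_n)$. Recall also that derivations kill $p$-th powers, and extend to localizations
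by the quotient rule.

\begin{lemma}
\label{no poles}
Let $R$ be a factorial domain of characteristic $p\geq 3$ with a derivation $D:R\to R$.
Each $y\in\Frac(R)$ satisfying $y^p=y-Dy$ lies in $R$. If $R$ is a polynomial ring over a field
and $D$ does not raise the total degree, then $y$ is constant.
\end{lemma}

\begin{proof}
Write $y=f/g$ with $f,g\in R$ coprime. Multiplying the equation by $g^p$ gives
$$
f^p=g^{p-2}(fg-gDf+fDg).
$$
Since $p\geq 3$, the element $g$ divides $f^p$, and is therefore a unit. In the polynomial case,
a non-zero solution has $p\deg(y)=\deg(y-Dy)\leq\deg(y)$, so $\deg(y)=0$.
\end{proof}

\section{Hypersurfaces of degree \texorpdfstring{$p$}{p}}
\label{Hypersurfaces}

In this section $F$ is a field of characteristic $p\geq 3$, and $t_1,\ldots,t_n\in F$ are $p$-independent,
with $n\geq 1$. Let $X\subset\PP^{n+1}$ be the hypersurface \eqref{equation}. Its affine chart $U$
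where $z\neq 0$ has the equation
\begin{equation}
\label{affine}
y^p-y+\sum_{i=1}^n t_ix_i^p=0.
\end{equation}
As before, we put $E=F(t_1^{1/p},\ldots,t_n^{1/p})$.

\begin{proposition}
\label{rational}
The hypersurface $X$ is geometrically integral, and $U\otimes_FE\simeq\AA^n_E$.
\end{proposition}

\begin{proof}
Since $t_1\neq 0$, over any field containing $E$ we may replace the coordinate $x_1$ by
$u=y+\sum t_i^{1/p}x_i$. The left side of \eqref{equation} becomes $u^p-yz^{p-1}$. This is irreducible,
being linear in $y$ with coprime coefficients. The chart $z=1$ is the graph $y=u^p$ over the affine space
with coordinates $u,x_2,\ldots,x_n$.
\end{proof}

\begin{proposition}
\label{regular}
All local rings of $X$ are regular.
\end{proposition}

\begin{proof}
Each point $a\in X$ lies in one of the charts $z=1$ or $x_i=1$. Let $Q$ be the polynomial defining $X$ there.
The polynomial ring of the chart has a derivation sending $Q$ to $1$: take $-\partial/\partial y$ in the
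first case, and apply a dual derivation $\partial_i$ to the coefficients in the second.
Let $\maxid$ be the maximal ideal of the regular local ring $\O_{\PP^{n+1},a}$. Derivations map $\maxid^2$
into $\maxid$. Hence $Q\notin\maxid^2$, and $\O_{X,a}=\O_{\PP^{n+1},a}/(Q)$ is regular.
\end{proof}

Next we apply the derivations to solutions of the equation.

\begin{lemma}
\label{differentiate}
Let $K$ be an extension field of $F$ with derivations $\partial_1,\ldots,\partial_n$ dual to the $t_i$,
and set $D=\sum t_i\partial_i$. Every point of $X(K)$ has the form $(x_1:\ldots:x_n:y:1)$, where
$$
x_i^p=\partial_iy\quadand y^p=y-Dy.
$$
\end{lemma}

\begin{proof}
If a solution of \eqref{equation} has $z=0$, applying $\partial_i$ gives $x_i^p=0$ for all $i$, and then $y=0$.
So each point of $X(K)$ can be normalized to $z=1$. Applying $\partial_i$ to \eqref{affine} gives the first
formula. Substituting it into \eqref{affine} gives the second.
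\end{proof}

\begin{proposition}
\label{constant}
Every rational map $\PP^m\dashrightarrow X$ over $F$ is constant.
\end{proposition}

\begin{proof}
Such a map is a point of $X$ with values in $K=F(s_1,\ldots,s_m)$. Choose dual derivations $\partial_i$
on $F$, and extend them to $K$ by $\partial_is_j=0$. Then $D$ acts on $R=F[s_1,\ldots,s_m]$ through the
coefficients, so it does not raise degrees. Lemmas \ref{differentiate} and \ref{no poles} give $y\in F$,
and hence $x_i^p=\partial_iy\in F$. As $F$ is algebraically closed in $K$, we get $x_i\in F$.
\end{proof}

\begin{proposition}
\label{points}
The set $X(F)$ contains the $p$ points $(0:\ldots:0:\lambda:1)$ with $\lambda\in\FF_p$.
There are no others if $F$ is the rational function field $k(t_1,\ldots,t_n)$.
If $F$ is separably closed, then $X(F)$ is dense in $X$.
\end{proposition}

\begin{proof}
The first statement is clear from \eqref{affine}. For the second, take $\partial_i=\partial/\partial t_i$ and
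$R=k[t_1,\ldots,t_n]$. Now $D$ multiplies each monomial by its degree. By Lemmas \ref{differentiate} and
\ref{no poles}, each rational point has $y\in k$. Hence $x_i^p=\partial_iy=0$ and $y^p=y$.

If $F$ is separably closed, then \eqref{affine} can be solved for any given $x_1,\ldots,x_n\in F$, because it
is a separable equation in $y$. So $U(F)$ projects onto $F^n$, which is dense in $\AA^n$ since $F$ is infinite.
The closure of $U(F)$ therefore has dimension $n$, and must be the whole irreducible scheme $X$.
\end{proof}

Together, these propositions give the first theorem of the introduction.

\begin{theorem}
\label{main}
Let $p\geq 3$ and let $t_1,\ldots,t_n\in F$ be $p$-independent. This holds in particular if $F$ is a separable
extension of the rational function field $k(t_1,\ldots,t_n)$. For the hypersurface $X$ given by
\eqref{equation} and the field $E=F(t_1^{1/p},\ldots,t_n^{1/p})$, we have:
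\begin{enumerate}
\item $X$ is regular.
\item Every rational map $\PP^m\dashrightarrow X$ over $F$ is constant, so $X$ is not unirational.
\item $X\otimes_FE$ is rational over $E$.
\item $X$ has a rational point.
\item $X(F)$ is Zariski dense when $F$ is separably closed.
\item $X(F)$ has exactly $p$ elements when $F$ is the rational function field $k(t_1,\ldots,t_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark on separable extensions was verified in Section \ref{Generalities}.
Parts (i), (ii) and (iii) follow from Propositions \ref{regular}, \ref{constant} and \ref{rational},
respectively. The remaining parts are Proposition \ref{points}.
\end{proof}

This already gives the application made in \cite{OS} to a question of Koll\'ar. For regular, geometrically
rational projective schemes over infinite fields, the existence of a rational point does not imply density,
by (vi), and density does not imply unirationality, by (ii) and (v).

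\section{Laurent series and finitely generated fields}
\label{Laurent}

Now let $t_1,\ldots,t_n$ be indeterminates over a field $k$ of characteristic $p\geq 3$. As in \cite{OS},
we write $k((t_1,\ldots,t_n))$ for the field of fractions of the power series ring. The points of $X$ over
this field can be listed completely.

\begin{proposition}
\label{series}
Let $R=k[[t_1,\ldots,t_n]]$ and $F=\Frac(R)$. Then $X(F)$ consists of the points
$$
(x_1:\ldots:x_n:\lambda+w+w^p+w^{p^2}+\ldots:1),
$$
where $x_1,\ldots,x_n\in R$ and $\lambda\in\FF_p$ are arbitrary, and $w=\sum t_ix_i^p$.
\end{proposition}

\begin{proof}
Given $x_i\in R$, the element $w$ lies in the maximal ideal. So the series $\eta=\sum_{j\geq 0}w^{p^j}$
converges, and $\eta^p-\eta+w=0$. The solutions $y$ of \eqref{affine} are thus the $\lambda+\eta$.
It remains to see that each rational point has $z=1$ and $x_i\in R$ after scaling. The regular local ring $R$
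is factorial, and stable under the $\partial_i=\partial/\partial t_i$. Lemmas \ref{differentiate} and
\ref{no poles} give $z=1$ and $y\in R$. Hence $x_i^p=\partial_iy\in R$, and so $x_i\in R$.
\end{proof}

This contradicts \cite{OS}, Proposition 2.6. In the proof given there, $th^p\in k[[t]]$ is written as a product
of pairwise coprime factors, and all but one of them are declared to be $p$-th powers. That is true only up to
units, and a unit such as $1+t$ is not a $p$-th power. Koll\'ar's original argument is unaffected, since it
takes place in $k[t]$ with $k$ algebraically closed.

For finitely generated fields we repeat the proof of Lemma \ref{no poles} with a system of equations.
Two standard properties of a separable extension $K\subset F$ are needed (\cite{Matsumura}, \S26):
if it is finitely generated, it has a separating transcendence basis; and the $p$-th powers of $K$-linearly
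independent elements of $F$ are again $K$-linearly independent.

\begin{proposition}
\label{finitely generated}
If $F$ is a finitely generated separable extension of $k(t_1,\ldots,t_n)$, then $X(F)$ is finite.
\end{proposition}

\begin{proof}
Choose a separating transcendence basis $t_{n+1},\ldots,t_d$, so that $F$ is finite and separable over the
field of fractions $K$ of the polynomial ring $R=k[t_1,\ldots,t_d]$. Extend the $\partial/\partial t_i$ to
derivations $\partial_i$ of $F$. Then $D=\sum_{i=1}^nt_i\partial_i$ is $k$-linear and preserves $R$.
By Lemma \ref{differentiate}, a rational point is determined by its coordinate $y$, and it suffices to show that
$$
S=\{y\in F\mid y^p=y-Dy\}
$$
is finite.

We first check that the $k$-span of $S$ is finite-dimensional. Let $e_1,\ldots,e_r$ be a $K$-basis of $F$.
Then $e_1^p,\ldots,e_r^p$ is another one, so there are $a_{lj},b_{lj},h\in R$ with $h\neq 0$ and
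$$
h(e_j-De_j)=\sum_l a_{lj}e_l^p\quadand he_j=\sum_l b_{lj}e_l^p.
$$
For a non-zero $y=\sum u_je_j\in S$ with $u_j\in K$, comparing coefficients of $e_l^p$ gives
\begin{equation}
\label{system}
hu_l^p=\sum_j(a_{lj}u_j-b_{lj}Du_j),\qquad 1\leq l\leq r.
\end{equation}
Let $g\in R$ be the least common denominator of the $u_j$. By \eqref{system} and the quotient rule,
$g^2hu_l^p\in R$ for all $l$. If a prime element occurs in $g$ with multiplicity $m\geq 1$, then some $u_l$
has a pole of order $m$ there, so the prime occurs in $h$ with multiplicity at least $(p-2)m\geq m$.
Thus $g$ divides $h$, and all $hu_l$ are polynomials.

To bound their degrees, extend the total degree to $K$ by $\deg(f_1/f_2)=\deg(f_1)-\deg(f_2)$.
The quotient rule gives $\deg(Du)\leq\deg(u)$ for $u\in K$. Let $c\geq 0$ bound the degrees of all $a_{lj}$ and
$b_{lj}$, and put $N=\max_l\deg(u_l)$. Then \eqref{system} yields $pN\leq c+N$, whence $N\leq c$.
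So the polynomials $hu_l$ have degree at most $c+\deg(h)$. As $h$ and $c$ do not depend on $y$, the span of $S$
is finite-dimensional.

Choose a $k$-basis $y_1,\ldots,y_s\in S$ of this span. For $y=\sum\lambda_jy_j\in S$ with $\lambda_j\in k$,
we have
$$
\sum\lambda_j^py_j^p=y^p=y-Dy=\sum\lambda_j(y_j-Dy_j)=\sum\lambda_jy_j^p.
$$
The $y_j^p$ are $k$-linearly independent, because $F$ is separable over $k$. Hence $\lambda_j^p=\lambda_j$
for all $j$, and $S$ has at most $p^s$ elements.
\end{proof}

We arrive at the corrected form of \cite{OS}, Theorem 2.7 (vi).

\begin{theorem}
\label{finiteness}
The set $X(F)$ is finite for every finitely generated separable extension $F$ of $k(t_1,\ldots,t_n)$.
It is infinite for the field $F$ of all elements of $k((t_1,\ldots,t_n))$ that are separable and algebraic
over $k(t_1,\ldots,t_n)$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{finitely generated}. For the second, let the $x_i$ in
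Proposition \ref{series} run through $k[t_1,\ldots,t_n]$. The coordinate $y$ is then a root of the separable
polynomial $T^p-T+w$ over $k(t_1,\ldots,t_n)$. So these infinitely many points belong to $X(F)$.
\end{proof}

\end{document}
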